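# A short proof that Lagrangian submanifolds of strict nearly Kähler manifolds are minimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mean curvature vector $H$ of a Lagrangian submanifold of a nearly Kähler manifold satisfies $\nabla_HJ=0$. The proof differentiates the Lagrangian condition twice and takes a trace. Hence Lagrangian submanifolds of strict nearly Kähler manifolds are minimal in every dimension. This gives one elementary proof of the known minimality theorems for six-manifolds and for twistor spaces. We also recover the splitting theorems of Schäfer and Smoczyk.

## 1. Introduction

Let $(M^{2m},g,J)$ be a connected almost Hermitian manifold with Levi-Civita connection $\nabla$ and fundamental form $\omega=\langle J\cdot,\cdot\rangle$. It is *nearly Kähler* if $(\nabla_XJ)X=0$ for all $X$. It is *strict* if in addition $\nabla_XJ\ne0$ for all $X\neq0$.

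An immersed submanifold $L^m$ is *Lagrangian* if $\omega|_L=0$, that is, if $J$ interchanges the tangent bundle $TL$ and the normal bundle $NL$. We write $h$ for its second fundamental form and $H=\operatorname{tr}h$.

### Known results

The main theorem of Schäfer and Smoczyk [SS] is Theorem A below. They also prove Theorems B and C. Here $r=\mathrm{Ric}-\mathrm{Ric}^*$; see (7).

**Theorem A.** *A Lagrangian submanifold of a strict nearly Kähler six-manifold is orientable and minimal.*

**Theorem B.** *Let $M^{4n+2}$ be the twistor space of a positive quaternionic Kähler manifold, with its canonical nearly Kähler structure. Every Lagrangian submanifold $L$ of $M$ is minimal. If $n>1$, then $TL$ is the sum of a horizontal distribution of rank $2n$ and a vertical line bundle $\mathcal D$, and $h(\mathcal D,\cdot)=0$.*

**Theorem C.** *Let $L$ be Lagrangian in a nearly Kähler manifold $M$. Locally $M=M_K\times M_S$ and $L=L_K\times L_S$, where $M_K$ is Kähler, $M_S$ is strict nearly Kähler, $L_K\subset M_K$ and $L_S\subset M_S$ are Lagrangian, and $\dim L_K=\frac12\dim\ker r$. If the splitting of $M$ is global and $L$ is complete and simply connected, then the splitting of $L$ is global.*

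Completeness of $L$ is implicit in [SS], where de Rham's theorem is applied to $L$. It cannot be omitted; see the final remark.

Theorem A is due to Ejiri [E] for $S^6$. The following proofs of the general case are known.

- Gutowski, Ivanov and Papadopoulos [GIP, Theorem 7] proved it before [SS], in their study of generalized calibrations.
- Schäfer and Smoczyk use the parallel torsion of the canonical Hermitian connection to derive a cyclic identity for $h$. They finish with a computation in a three-dimensional frame. For twistor spaces they give a separate, longer argument based on the eigenspaces of $r$.
- Lê and Schwachhöfer [LS] combine a first variation formula for calibrated submanifolds with the $SU(3)$ structure equations $d\omega=3\lambda\operatorname{Re}\Phi$ and $d\operatorname{Im}\Phi=-2\lambda\,\omega^2$. They note that one can instead use the coassociative cone over $L$ in Bär's $G_2$-cone [B].

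The last two arguments are the shortest I know. They presuppose the six-dimensional structure theory, including Gray's constant type theorem [G, Theorem 5.2], and they apply only in dimension six.

### What is new

**Theorem 1.** *Let $L$ be a Lagrangian submanifold of a nearly Kähler manifold $M$ of any dimension. Then*
$$\nabla_HJ=0 .$$
*In particular, if $M$ is strict, then $L$ is minimal. If $M$ is strict and six-dimensional, then $L$ is also orientable.*

This contains Theorem A and the minimality statement of Theorem B. I have not found it in the literature in arbitrary dimension. (The introduction of [St] credits [GIP] with the result for all strict nearly Kähler manifolds, but the theorem in [GIP] is six-dimensional.)

Section 2 proves Theorem 1 from the definitions, using only the Ricci identity and the symmetries of the curvature tensor. It needs no auxiliary connection, constant type theorem, $SU(3)$-structure, calibration, variation formula, cone or splitting theorem.

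The idea of differentiating $\nabla J$ along $L$ goes back to [E], and our equation (6) is equivalent to a trace identity in [SS, §3]. The new observation is that the two extra terms in that identity always vanish, because each contracts a symmetric tensor with a skew one. In the notation of [SS], the tensor $\alpha$ is identically zero in every dimension.

Section 3 proves the remaining parts of Theorems B and C. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

Put $A_X=\nabla_XJ$, a skew-adjoint endomorphism. The nearly Kähler condition and the derivative of $J^2=-1$ give
$$A_XY=-A_YX,\qquad A_{JX}=A_XJ=-JA_X. \tag{1}$$
For the formula for $A_{JX}$, note that $A_{JX}Y=-A_YJX=JA_YX=-JA_XY$. It follows that
$$\psi(X,Y,Z)=\langle A_XY,Z\rangle$$
and
$$\tau(X,Y,Z)=\psi(JX,Y,Z)=\psi(X,JY,Z)=\psi(X,Y,JZ)$$
are both $3$-forms.

We need one fact about $M$. It is a special case of Gray's formula for $\nabla^2J$ [G], and we include a direct proof. Our conventions are $\nabla^2_{X,Y}J=(\nabla_XA)_Y$ and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The Ricci identity then reads
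$$\nabla^2_{X,Y}J-\nabla^2_{Y,X}J=[R(X,Y),J].$$

**Lemma 2 (Gray).** $\nabla^2_{X,X}J=A_X^2J$.

*Proof.* Put $B=\nabla^2_{X,X}J$ and $Q(X)=\nabla^2_{X,JX}J$. Differentiate $A_{JY}=A_YJ=-JA_Y$ in the direction $X$ and set $Y=X$. Since $A_XX=0$, this gives
$$Q(X)=BJ+A_X^2=-JB-A_X^2 . \tag{2}$$
So it suffices to show that $Q=0$.

By (1), $(\nabla^2_{W,Y}J)Z$ is skew in $Y$ and $Z$. Together with the Ricci identity, this yields
$$BY=(\nabla^2_{Y,X}J-\nabla^2_{X,Y}J)X=R(Y,X)JX-JSY,$$
where $S=R(\cdot,X)X$ is self-adjoint. The operator $B$ is skew-adjoint, and the adjoint of $R(\cdot,X)JX$ is $R(\cdot,JX)X$. The first Bianchi identity therefore gives
$$2B=B-B^*=-R(X,JX)-(JS+SJ).$$
Now $JS+SJ$ commutes with $J$, and $2Q(X)=[B,J]$ by (2). Using the Ricci identity again, we get
$$4Q(X)=-[R(X,JX),J]=-Q(X)-Q(JX).$$
Thus $Q(JX)=-5Q(X)$ for all $X$. Hence $Q(X)=Q(-X)=25\,Q(X)$, and $Q=0$. ∎

*Proof of Theorem 1.* Fix $p\in L$. Let $X,Y,Z\in T_pL$, and let $e_1,\dots,e_m$ be an orthonormal basis of $T_pL$. Extend these vectors to tangent fields whose covariant derivatives in $L$ vanish at $p$, so that $\nabla_XY=h(X,Y)$ at $p$. Put $C(X,Y,Z)=\langle h(X,Y),JZ\rangle$.

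**First derivative.** Differentiating $\langle JY,Z\rangle=0$ along $X$ gives
$$\psi(X,Y,Z)=C(X,Y,Z)-C(X,Z,Y). \tag{3}$$
The cyclic sum of the left side is $3\psi(X,Y,Z)$. The cyclic sum of the right side is zero, because $h$ is symmetric. Hence
$$\psi|_L=0\qquad\text{and}\qquad C\text{ is totally symmetric.} \tag{4}$$
So $A_X$ maps $TL$ into $NL$, and by (1) it maps $NL$ into $TL$. Therefore $A_X^2JY$ is normal, and Lemma 2 gives
$$(\nabla_X\psi)(X,Y,Z)=\langle A_X^2JY,Z\rangle=0. \tag{5}$$

**Second derivative.** Differentiate $\psi(e_i,Y,Z)=0$ along $e_i$ and sum over $i$. By (5),
$$\psi(H,Y,Z)+\sum_i\psi\big(e_i,h(e_i,Y),Z\big)-\sum_i\psi\big(e_i,h(e_i,Z),Y\big)=0. \tag{6}$$
Since $h(e_i,Y)=\sum_jC(e_i,e_j,Y)Je_j$, the first sum equals
$$\sum_{i,j}C(e_i,e_j,Y)\,\tau(e_i,e_j,Z).$$
This is zero, because $C$ is symmetric and $\tau$ is skew in $i,j$. The second sum vanishes for the same reason. Thus $\psi(H,Y,Z)=0$.

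Since $JH$ is tangent, (4) also gives $\psi(H,Y,JZ)=\psi(JH,Y,Z)=0$. So $A_H$ vanishes on $T_pL$. It anticommutes with $J$, so $A_H=0$.

**Orientation.** Let $M$ be strict with $m=3$, and let $0\ne X\in T_pL$. Since $A_X\neq0$ anticommutes with $J$, there is $Y\in T_pL$ with $A_XY\ne0$. This vector is normal, so it equals $JZ$ for some $Z\in T_pL$. Then $\tau(X,Y,Z)=|Z|^2\neq0$. Hence $\tau|_L$ is a nowhere vanishing form of top degree. ∎

## 3. The splitting statements

We quote three standard facts, which are also used in [SS]. None of them concerns Lagrangian submanifolds.

1. On a nearly Kähler manifold, $r=\mathrm{Ric}-\mathrm{Ric}^*$ is given by
$$\langle rX,Y\rangle=-\operatorname{tr}(A_XA_Y). \tag{7}$$
See [Ko] or [N, §2]. The reader may take (7) as the definition of $r$.
2. The twistor space $M^{4n+2}$ of Theorem B is strict. For some constant $k>0$, the operator $r$ equals $k$ on the horizontal bundle and $nk$ on the vertical bundle, which has rank two [N, §3 and Corollary 4.1(i)].
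3. De Rham's theorem: a parallel distribution and its orthogonal complement split a Riemannian manifold locally as a product. The splitting is global if the manifold is complete and simply connected [KN, Chapter IV, §§5–6].

The canonical connection $\bar\nabla_X=\nabla_X-\frac12JA_X$ is metric, since $JA_X$ is skew-adjoint. The following classical result [G, Ki] is a quick consequence of Lemma 2.

**Lemma 3.** $\bar\nabla\psi=0$. *Consequently* $\bar\nabla r=0$.

*Proof.* Polarizing Lemma 2 and using (1), we get, for $X,Y,Z,W\in TM$,
$$(\nabla_X\psi)(Y,Z,W)+(\nabla_Y\psi)(X,Z,W)=\langle A_XW,JA_YZ\rangle+\langle A_XZ,JA_WY\rangle .$$
Take the cyclic sum $\mathfrak S$ over $Y,Z,W$. Since $\psi=\frac13d\omega$ is closed,
$$\mathfrak S\,(\nabla_Y\psi)(X,Z,W)=(\nabla_X\psi)(Y,Z,W).$$
Therefore
$$4(\nabla_X\psi)(Y,Z,W)=2\,\mathfrak S\,\langle A_XY,JA_ZW\rangle=-2\,\mathfrak S\,\psi(JA_XY,Z,W).$$
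This says that $\bar\nabla_X\psi=0$. By (7), $r$ is a metric contraction of $\psi\otimes\psi$, so it is parallel too. ∎

Thus the eigenvalues $\lambda$ of $r$ are constant, and its eigenbundles $E_\lambda$ are $\bar\nabla$-parallel. They are $J$-invariant, because $A_{JX}A_{JY}=A_XA_Y$. By (7),
$$E_0=\ker r=\{X:A_X=0\}.$$

For a Lagrangian submanifold $L$, put $D_\lambda=E_\lambda\cap TL$. Part (a) of the next proposition is due to [SS].

**Proposition 4.**

(a) $TL=\bigoplus_\lambda D_\lambda$, *and* $E_\lambda=D_\lambda\oplus JD_\lambda$ *along* $L$.

(b) $h(TL,D_\lambda)\subset E_\lambda$. *Hence* $h(D_\lambda,D_\mu)=0$ *for* $\lambda\ne\mu$.

(c) *For $\lambda\neq0$, the trace of $h$ over $D_\lambda$ is zero.*

*Proof.* (a) For tangent $X,Y$, each of $A_X$, $A_Y$ and $J$ maps $TL$ into $NL$ and $NL$ into $TL$. So does their product, which is therefore trace-free. Thus
$$\langle rX,JY\rangle=-\operatorname{tr}(A_XA_YJ)=0,$$
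and $r$ preserves $TL$. Since $r$ is self-adjoint and commutes with $J$, (a) follows.

(b) Let $X$ be tangent and let $Y$ be a section of $D_\lambda$. Since $JA_XY$ is tangent, $h(X,Y)$ is the normal part of $\bar\nabla_XY\in E_\lambda$. By (a), this normal part lies in $E_\lambda$. The second claim follows from the symmetry of $h$.

(c) By (b), this trace is the $E_\lambda$-component of $H$. By Theorem 1, $H\in E_0$. ∎

*Proof of Theorem B.* The twistor space is strict, so $L$ is minimal by Theorem 1.

For $n>1$, the horizontal and vertical bundles are the distinct eigenbundles $E_k$ and $E_{nk}$. By Proposition 4(a), $TL=D_k\oplus\mathcal D$, where $D_k$ is horizontal of rank $2n$ and $\mathcal D=D_{nk}$ is a vertical line bundle. Part (b) gives $h(\mathcal D,D_k)=0$. Since $\mathcal D$ has rank one, part (c) gives $h(\mathcal D,\mathcal D)=0$. ∎

*Proof of Theorem C.* We split $M$ as in [N, Proposition 2.1]. If $Y$ is a section of $E_0$, then $A_XY=-A_YX=0$, so $\nabla_XY=\bar\nabla_XY\in E_0$. Thus $E_0$ is $\nabla$-parallel, and locally $M=M_K\times M_S$ with $TM_K=E_0$ and $TM_S=E_0^\perp$.

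Both distributions are $J$-invariant, and $(\nabla_XJ)Y=0$ whenever $X$ or $Y$ lies in $E_0$. Hence $J$ is the product of almost complex structures on the factors, $M_K$ is Kähler, and $M_S$ is strict nearly Kähler.

By Proposition 4(a), tangential projection maps $E_0$ onto $D_0$. So $D_0$ is parallel for the Levi-Civita connection of $L$. Therefore $L=L_K\times L_S$ locally, with connected factors tangent to $D_0$ and to $E_0^\perp\cap TL$.

Write the immersion as $f=(f_K,f_S)$. Then $df_K$ vanishes on $TL_S$ and $df_S$ vanishes on $TL_K$, so
$$f(x,y)=(f_K(x),f_S(y)).$$
By Proposition 4(a), both factors are Lagrangian immersions, and $\dim L_K=\frac12\dim\ker r$.

If $M$ splits globally and $L$ is complete and simply connected, then de Rham's splitting of $L$ is global, and the same argument applies to $f$ on all of $L$. ∎

**Remark.** The global statement fails without completeness. Let $S^3\subset S^6$ be a totally geodesic Lagrangian sphere, and remove one point from $\mathbb R\times S^3\subset\mathbb C\times S^6$. The result is a simply connected Lagrangian submanifold that is not a product of subsets of the two factors.

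## References

[B] C. Bär, *Real Killing spinors and holonomy*, Comm. Math. Phys. 154 (1993), 509–521.

[E] N. Ejiri, *Totally real submanifolds in a 6-sphere*, Proc. Amer. Math. Soc. 83 (1981), 759–763.

[G] A. Gray, *The structure of nearly Kähler manifolds*, Math. Ann. 223 (1976), 233–248.

[GIP] J. Gutowski, S. Ivanov and G. Papadopoulos, *Deformations of generalized calibrations and compact non-Kähler manifolds with vanishing first Chern class*, Asian J. Math. 7 (2003); arXiv:math/0205012.

[Ki] V. F. Kirichenko, *K-spaces of maximal rank*, Mat. Zametki 22 (1977), 465–476.

[KN] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, 1963.

[Ko] S. Koto, *Some theorems on almost Kählerian spaces*, J. Math. Soc. Japan 12 (1960), 422–433.

[LS] H. V. Lê and L. Schwachhöfer, *Lagrangian submanifolds in strict nearly Kähler 6-manifolds*, Osaka J. Math. 56 (2019), 601–629; arXiv:1408.6433.

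[N] P.-A. Nagy, *On nearly-Kähler geometry*, Ann. Global Anal. Geom. 22 (2002), 167–178; arXiv:math/0110065.

[SS] L. Schäfer and K. Smoczyk, *Decomposition and minimality of Lagrangian submanifolds in nearly Kähler manifolds*, Ann. Global Anal. Geom. 37 (2010), 221–240; arXiv:0904.3683.

[St] R. Storm, *Lagrangian submanifolds of the nearly Kähler full flag manifold $F_{1,2}(\mathbb C^3)$*, arXiv:1907.06897.

Section and theorem numbers in [GIP], [N] and [SS] refer to the arXiv versions.
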